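# Rational Krylov Methods are Optimal for Spectral Low-Rank Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study rank-$k$ approximation of an $n\times n$ positive semidefinite matrix $A$ to within a factor $1+\varepsilon$ in the spectral norm. Besides products $Av$, an algorithm may request solutions $(A-zI)^{-1}v$ of shifted systems. The shifts are complex, chosen adaptively, and at relative distance at least $1/\kappa$ from the spectrum. For every $\kappa\in[1,\infty]$, every sufficiently large $n/k$, and $(k/n)^{1.98}\le\varepsilon\le1/2$, we prove that the query complexity is

$$
\Theta\left(k+\log\frac nk\,\log\frac1\varepsilon+\frac{k\log(n/k)}{\log(1+\sqrt{\kappa\varepsilon})}\right).
$$

Bakshi and Narayanan proved the lower bound $\Omega(\log(n)/\sqrt\varepsilon)$ for rank one and products only. We show that this barrier grows with the rank, survives exact solves with bounded $\kappa$, and decays as above when $\kappa$ grows. With unrestricted shifts, our matching algorithm pays only $O(1)$ queries per additional eigenvector, with no assumption on eigenvalue gaps.

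## 1 Introduction

An iterative eigensolver touches its input only through black-box operations, and their number is a natural measure of its cost. We study this measure for spectral low-rank approximation (LRA): given a real positive semidefinite matrix $A$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, find a rank-$k$ orthogonal projector $P$ with

$$
\|A(I-P)\|\le(1+\varepsilon)\lambda_{k+1}.\tag{1}
$$

Block Krylov iteration does this with $O(k\log(n)/\sqrt\varepsilon)$ matrix-vector products [MM15]. Bakshi and Narayanan [BN23, Theorem 1.1] proved that $\Omega(\log(n)/\sqrt\varepsilon)$ products are necessary when $k=1$ and $n=\Omega(\varepsilon^{-2.01})$. For general rank, Zhang et al. [ZWZ+26] proved a bound of $\Omega(\min\{n,k/\sqrt\varepsilon\})$ products.

When products converge slowly, the standard remedy is to solve shifted linear systems, as in rational Krylov methods [Ruh84] and shift-and-invert preconditioning [GHJ+16, AL16]. The lower bounds above do not cover such methods, or even an algorithm that can apply $A^{-1}$. The difficulty of a solve depends on how close its shift is to the spectrum, so we ask:

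> *Which linear solves break the Krylov barrier for spectral LRA, and by how much?*

### 1.1 Our Results

**Definition 1.1 (Products and solves).** A query is a product $v\mapsto Av$ or a solve $(z,v)\mapsto(A-zI)^{-1}v$, with $v\in\mathbb R^n$ and $z\in\mathbb C$. A shift $z$ is *$\kappa$-admissible* if $z\notin\operatorname{spec}A$ and $\operatorname{dist}(z,\operatorname{spec}A)\ge|z|/\kappa$. A run *succeeds* if all its shifts are admissible and its output satisfies (1). Algorithms are randomized, adaptive and Borel measurable. Arithmetic is exact, and only queries are counted.

Negative shifts are admissible already for $\kappa=1$, and $\kappa=\infty$ allows every nonsingular system. Throughout, $N=n/k$.

| Reference | Queries | Rank | Bound |
|---|---|---|---|
| [MM15] | products | $k$ | $O(k\log(n)/\sqrt\varepsilon)$ |
| [BN23] | products | $1$ | $\Omega(\log(n)/\sqrt\varepsilon)$ |
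| [ZWZ+26] | products | $k$ | $\Omega(\min\{n,k/\sqrt\varepsilon\})$ |
| This paper | also solves, $\kappa=O(1)$ | $k$ | $\Theta(k\log(N)/\sqrt\varepsilon)$ |
| This paper | also solves, $\kappa=1/\varepsilon$ | $k$ | $\Theta((k+\log(1/\varepsilon))\log N)$ |
| This paper | also solves, $\kappa\ge N/\varepsilon$ | $k$ | $\Theta(k+\log N\log(1/\varepsilon))$ |

**Theorem 1.2 (Lower bound).** Let $N$ exceed a universal constant, $N^{-1.98}\le\varepsilon\le1/2$, and $\kappa\in[1,\infty]$. There is a distribution over $n\times n$ positive semidefinite matrices on which every algorithm with success probability at least $2/3$ needs

$$
\Omega\left(k+\log N\log\frac1\varepsilon+\frac{k\log N}{\log(1+\sqrt{\kappa\varepsilon})}\right)
$$

queries. The last term is read as $0$ when $\kappa=\infty$.

**Remark 1.3 (Comparison to prior work).** The case $\kappa=1$ strengthens [BN23, Theorem 1.1] in the oracle, the rank and the range of $\varepsilon$. The exponent $1.98$ can be replaced by any constant below $2$, with the same proof. It cannot be replaced by $2$, because $n$ products reveal $A$.

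**Theorem 1.4 (Upper bound).** Let $1\le k<n$, $0<\varepsilon\le1/2$, $\kappa\in[1,\infty]$ and $K=N/\varepsilon$. Some algorithm succeeds with probability at least $0.9$ on every positive semidefinite input, using

$$
O\left(k+\log K\log\frac1\varepsilon+\frac{k\log K}{\log(1+\sqrt{\kappa\varepsilon})}\right)
$$

queries.

**Remark 1.5 (On optimality).** In the range of Theorem 1.2 we have $\log K=\Theta(\log N)$, so the two bounds match. For comparison, shift-and-invert finds one eigenvector with $O(\log n\log(1/\varepsilon))$ solves at $\kappa=O(1/\varepsilon)$ [AL16, Theorem 3.1], and LazySVD repeats this $k$ times with deflation.

**Remark 1.6 (General matrices).** For a rectangular matrix $M$ we have $\|M(I-P)\|^2\le\|M^\top M(I-P)\|$. Theorem 1.4 therefore applies to $M$, given products and solves with $M^\top M$.

### 1.2 Open Problems

**Open Question 1.7 (Very small error).** We do not determine the complexity when $\varepsilon\le N^{-2+o(1)}$. Is it always the minimum of $n$ and the expression in Theorem 1.2, up to constants?

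**Open Question 1.8 (Inexact solves).** How does the trade-off change when each solve is accurate to only a few digits?

## 2 Technical Overview

### 2.1 The Cost of Each Eigenvector

The lifting argument of [BN23] needs the number of queries to be below $\sqrt n$. To avoid this restriction, we work with the posterior law of the input. The top eigenspace is hidden as the kernel of a Wishart-type matrix $B$.

A solve $x=(B-w)^{-1}v$ reveals $Bx$, as a product would. It also multiplies the posterior by a Jacobian $|\det(B-w)|^2$, which destroys the Wishart structure. We control this weight along low-dimensional families of matrices that agree with all previous answers. Along suitable curves, the weight is a polynomial of low degree. For distant shifts it is also even, and its logarithm has a small Hessian.

These properties limit the overlap of the kernel with any direction the algorithm can name. A determinant measuring the total overlap then grows by a factor $(1+\sqrt{\kappa\varepsilon})^{O(1)}$ per query. Success requires it to grow by $N^{\Omega(k)}$.

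### 2.2 The Cost of Finding the Shift

An unrestricted solve finds an eigenvector at once if its eigenvalue is known. We therefore hide the eigenvalue at a random one of $\log(1/\varepsilon)$ scales above the rest of the spectrum. It stays statistically invisible until it has been amplified by $n^{\Omega(1)}$. Each shift supplies only a constant amount of logarithmic amplification, summed over all scales.

### 2.3 A Matching Algorithm

One random vector suffices to find a threshold with $O(k)$ eigenvalues above it. A greedy rule then places $O(k)$ shifts close to those eigenvalues, and inverse iteration from fresh random vectors recovers their eigenvectors. Both counts follow from a volume bound: vectors very close to an $O(k)$-dimensional space cannot remain robustly independent for more than $O(k)$ steps.

## 3 Additional Related Work

Wishart conditioning for query lower bounds comes from [BHSW20], and [ZWZ+26] use its version with a $k$-dimensional kernel. The determinant potential, combined with a bound for each direction in a net, follows the PCA lower bound of [SAR18].

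Section 6 builds on the repeated Chebyshev nodes of [BN23] and the lifting theorem of [CDL+23], also used in [DEM26]. It exposes a Haar matrix lazily, as in [Lu21]. Averaging a Green function to bound rational approximation is classical [Gon69].

In Section 7, step filters built from ridge regression are in the spirit of [FMMS16]. Residual-based shift selection appears in [DS11], and volume arguments for greedy bases appear in [DPW13].

## 4 Preliminaries

We write $\Pi_E$ for the orthogonal projector onto $E$, and $E'\ominus E$ for the orthogonal complement of $E$ in $E'$. The product of the nonzero eigenvalues of $B$ is $\operatorname{pdet}B$. The eigenvectors of $A$ are $u_1,\dots,u_n$, and $T_d$ is the degree-$d$ Chebyshev polynomial. Logarithms are natural. The letters $C,c$ denote positive universal constants whose values may change.

**Fact 4.1 (Gaussian matrices; see [HMT11]).** If $G$ is an $m\times r$ standard Gaussian matrix, $m\ge r$ and $t\ge1$, then

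$$
\Pr\big[\|G\|>\sqrt m+\sqrt r+t\big]\le e^{-t^2/2},\qquad
\Pr\Big[\sigma_r(G)<\frac{m-r+1}{et\sqrt m}\Big]\le t^{-(m-r+1)}.
$$

**Fact 4.2 (Classical polynomial inequalities).**

1. $T_d(1+\nu)\ge2^{d\sqrt\nu-1}$ for $0\le\nu\le1$.
2. A monic complex polynomial of degree $d$ has modulus at least $2^{1-d}$ at one of the points $\cos(j\pi/d)$, $0\le j\le d$.
3. If $T\ge0$ is a polynomial of degree at most $d$, with $d\ge1$, and $I\subseteq J$ are intervals, then $\max_JT\le(C|J|/|I|)^{2d}\,|I|^{-1}\int_IT$. The same holds for trigonometric polynomials when $J=[0,\pi/2]$.

Item 3 combines the Chebyshev and Nikolskii inequalities. The trigonometric case follows by substituting $\tan(\theta/2)$.

**Fact 4.3 (Strong log-concavity; see [Led01]).** Let $\zeta$ have an even density $e^{-\phi}$ on a ball centered at $0$, with $\nabla^2\phi\succeq\alpha I$. Then $\mathbb E\exp(\alpha\langle\zeta,e\rangle^2/4)\le\sqrt2$ whenever $\|e\|\le1$.

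**Fact 4.4 (Wishart and GOE [BDER16]).** Let $G$ be $m\times r$ standard Gaussian. Let $Z$ be a symmetric $r\times r$ matrix with density proportional to $e^{-\|Z\|_F^2/4}$, called GOE. If $r^3/m\to0$, the total variation distance between $G^\top G$ and $mI+\sqrt m\,Z$ tends to $0$.

**Fact 4.5 (Schur complements).** Let $B\succeq0$. Identify a subspace $V$ with an orthonormal basis of it, and suppose $H=V^\top BV$ is invertible. Put $S=B-BVH^{-1}V^\top B$.

1. We have $0\preceq S\preceq B$, $SV=0$, and $y^\top Sy=\min_{v\in V}(y+v)^\top B(y+v)$. The matrix $B-S$ is determined by $B|_V$ and has range $BV$.
2. The map $y\mapsto\hat y=y-VH^{-1}V^\top By$ is a bijection from $\ker S\cap V^\perp$ onto $\ker B$. If $Y$ is an orthonormal basis of its domain, then $\operatorname{pdet}B=\det H\cdot\operatorname{pdet}S\cdot\det(\hat Y^\top\hat Y)$.
3. Suppose $V$ is fixed, $\dim V=d\le n-k$, and $B=ZZ^\top/n$ with $Z$ standard Gaussian of size $n\times(n-k)$. Then $S$ is independent of $B|_V$. On $V^\perp$ it has the law of $Z'Z'^\top/n$, with $Z'$ standard Gaussian of size $(n-d)\times(n-k-d)$.

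The determinant identity is the lowest-order term in $t$ of the block factorization of $\det(B+tI)$. For item 3, see [BHSW20, ZWZ+26].

**Lemma 4.6 (LRA forces alignment).** Suppose $\lambda_1=\dots=\lambda_k=\lambda>\tau>\lambda_{k+1}$, and $P$ is a rank-$k$ orthogonal projector with $\|A(I-P)\|<\tau$. Then every nonzero $p\in\operatorname{range}P$ satisfies

$$
\sum_{i>k}\frac{\langle p,u_i\rangle^2}{\tau-\lambda_i}<\sum_{i\le k}\frac{\langle p,u_i\rangle^2}{\lambda-\tau}.\tag{2}
$$

*Proof.* The quadratic form $A-\tau I$ is negative definite on $\ker P$, which has dimension $n-k$. The complement of $\ker P$ with respect to this form is $(A-\tau I)^{-1}\operatorname{range}P$. By the law of inertia, the form is positive definite there. Thus $p^\top(A-\tau I)^{-1}p>0$. ∎

## 5 Lower Bound against Admissible Shifts

**Theorem 5.1.** Under the hypotheses of Theorem 1.2, there is a distribution on which success probability $2/3$ requires $\Omega\big(k+k\log N/\log(1+\sqrt{\kappa\varepsilon})\big)$ queries.

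### 5.1 The Hard Instance

Let $\eta_0\le1/2$ be a small constant, fixed in Section 5.3. Set

$$
\eta=\min\{\eta_0,300\sqrt{\kappa\varepsilon}\},\quad
\gamma=\frac{\eta^2}{60},\quad s=\frac{8\varepsilon}\gamma,\quad R=s\kappa,\quad a=2\Big\lceil\frac{\eta n}2\Big\rceil.
$$

Then $\eta\ge\eta_0N^{-0.99}$. If $\eta<\eta_0$, then $R\le1/100$. In this section, $o(\cdot)$ refers to $N\to\infty$.

**Definition 5.2 (Hard distribution).** Call the law of $B$ in Fact 4.5(3) the *reference law*. Draw $B$ with density proportional to $(\operatorname{pdet}B)^{a/2}$ relative to it, and let $A=(I+sB)^{-1}$.

By the Wishart eigenvalue density, the nonzero eigenvalues of $nB$ are distributed as the squared singular values of an $(n+a)\times(n-k)$ Gaussian matrix. Fact 4.1 places the nonzero eigenvalues of $B$ in $[\gamma,16]$ with probability $1-o(1)$.

**Lemma 5.3 (Normal form).** Suppose an algorithm succeeds with probability $2/3$ using $q_0$ queries. Put $d=\lfloor\eta_0/\eta\rfloor-1$ and $q=q_0+dk$. Then there is a $q$-step procedure of the following form.

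At step $t$ it chooses $w_t\notin\mathbb R$ and $v_t$ as Borel functions of $x_1,\dots,x_{t-1}$, and receives

$$
x_t=(B-w_t)^{-1}(v_t+g_t).
$$

Here the $g_t$ are independent nondegenerate Gaussian vectors in $\mathbb C^n$. From $x_1,\dots,x_q$ it computes a $k$-dimensional subspace $\mathcal O$. With probability at least $0.4$,

$$
\|B\|\le16,\qquad |w_t|\ge\frac1{2R}\ \text{ for all }t,\qquad
\|\Pi_{\mathcal O}u\|^2\ge c_1\|u\|^2\ \text{ for all }u\in\ker B,\tag{3}
$$

where $c_1>0$ depends only on $\eta_0$.

*Proof.* Fix the algorithm's randomness by averaging. A solve with $A$ at $z\ne0$ can be answered by one solve with $B$ at $w=(1-z)/(sz)$. Since $1\in\operatorname{spec}A$, admissibility gives $|w|\ge1/R$. A product with $A$ is a solve with $B$ at $-1/s$, which obeys the same bound. A solve with $A$ at $0$ is a product with $B$.

Suppose the run succeeds and the nonzero eigenvalues $\mu_i$ of $B$ lie in $[\gamma,16]$. Apply Lemma 4.6 with $\tau=1/(1+4\varepsilon)$. Since $\tau-\lambda_i\le\tau s\mu_i$ and $1-\tau=\tau s\gamma/2$, every nonzero $p\in\operatorname{range}P$ satisfies

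$$
\sum_{i>k}\langle p,u_i\rangle^2/\mu_i<(2/\gamma)\|\Pi_{\ker B}\,p\|^2.
$$

Let $\varphi(\mu)$ be the multiple of $T_{2d+1}(\sqrt\mu/4)/\sqrt\mu$ with $\varphi(0)=1$. It is a polynomial of degree $d$, and $\mu\varphi(\mu)^2\le16/(2d+1)^2$ on $[0,16]$. Using $dk$ products, compute $\mathcal O=\varphi(B)\operatorname{range}P$.

Because $2d+1\ge\eta_0/(2\eta)$, each vector of $\mathcal O$ has at least a constant fraction $2c_1$ of its squared norm in $\ker B$. Both spaces have dimension $k$, so the same holds with their roles exchanged. All this occurs with probability at least $0.6$.

It remains to smooth the procedure. By Lusin's theorem, each of its $q+1$ decision rules is continuous on a compact set of histories of probability at least $1-0.1/(q+1)$. Here the type of a query carries the discrete topology. Precompose each rule with a Borel nearest-point map onto this compact set. The new rule, defined on all histories, is continuous at every point of the set.

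Let $g_t$ be $\nu^2$ times a standard complex Gaussian vector. Replace a solve at $w$ by a noisy solve at a nonreal $w_t$ with $|w_t-w|\le\nu$. Replace a product by $-w_t^2x_t-w_tv_t$, with $w_t=i/\nu$. As $\nu\to0$, induction on $t$ shows that the answers and output converge to those of the exact run, on a successful event of probability at least $0.5$. A sufficiently small $\nu$ gives (3). ∎

### 5.2 The Posterior

If $q>k\log N/\eta$, Theorem 5.1 already follows, since $dk\le k/\eta$. Assume otherwise, and set $\xi=N^{-0.009}$. Then

$$
(q+k)\log N/n=o(\xi),\qquad \log N/N=o(\eta\xi).\tag{4}
$$

Let $V_t$ be the real span of the real and imaginary parts of $x_1,\dots,x_t$. Define

$$
F_t=\Pi_{V_t^\perp}\big(BV_t+\operatorname{span}\{\operatorname{Re}(v_{t+1}+g_{t+1}),\operatorname{Im}(v_{t+1}+g_{t+1})\}\big),
$$

with $v_{q+1}=g_{q+1}=0$. A *stage* is a time $t$ together with $V=V_t$ or $V=V_t+F_t$. At a stage, *known* means determined by $x_1,\dots,x_t$, $g_{t+1}$ and $B|_V$. We write $S$ for the Schur complement at $V$.

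**Lemma 5.4 (Conditioning).** Given everything known at a stage, the law of $S$ is the Wishart law of Fact 4.5(3), reweighted by

$$
\mathcal W(B)=(\operatorname{pdet}B)^{a/2}\prod_{j\le t}|\det(B-w_j)|^2.
$$

*Proof.* Let $\phi$ be the density of the noise. Given $B$, the answers have joint density

$$
\prod_{j\le t}|\det(B-w_j)|^2\,\phi\big((B-w_j)x_j-v_j\big).
$$

For fixed answers, the factors $\phi$ depend only on $B|_{V_t}$. The noise $g_{t+1}$ is independent of $B$ and the answers. Bayes' rule and Fact 4.5(3) give the claim for $V_t$. For $V_t+F_t$, apply Fact 4.5(3) once more to the known subspace $F_t$. ∎

**Lemma 5.5 (Known directions).** Fix a stage and a known subspace $E\subseteq V^\perp$ of dimension at most $4(q+k)$. Outside an event of probability $O(n^{-2})$, the bound $\|B\|\le16$ implies:

- **(a)** $e^\top Se\ge c\|e\|^2$ for all $e\in E$.
- **(b)** $\|\Pi_Eu\|^2\le C\eta\|\Pi_Vu\|^2+\xi\|u\|^2$ for all $u\in\ker B$.
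- **(c)** If $\dim E\le2$ and $|w_j|\ge50$ for all $j\le t$, then (b) holds with $\eta\xi$ in place of $\xi$.

The constants $c,C$ do not depend on $\eta_0$.

*Proof of (a).* Fix a unit vector $e\in E$. In the Gaussian factor $Z'$ of $S$, condition on everything except the length $\rho=\|Z'^\top e\|/\sqrt n=\sqrt{e^\top Se}$. Its density is proportional to $\rho^{m-1}e^{-n\rho^2/2}\,\mathcal W$, where $m=n-k-\dim V\ge n/2$.

In an orthonormal basis containing $e$, only one row and column of $B$ vary with $\rho$. The diagonal entry is quadratic and the others are affine. Hence $\det(B-w)$ and $\operatorname{pdet}B$ have degree at most $2$ in $\rho$, and $\mathcal W$ is a nonnegative polynomial of degree at most $a+4q\le n$.

Comparing $[0,\rho_0]$ with $[1/2,1]$ by Fact 4.2(3) gives $\Pr[\rho\le\rho_0]\le C^n\rho_0^{n/2}$. Take $\rho_0$ to be a small constant. A $(\rho_0/8)$-net of the unit sphere of $E$ has size $e^{o(n)}$, and $\sqrt{e^\top Se}$ is $4$-Lipschitz when $\|B\|\le16$. A union bound proves (a).

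*Proof of (b) and (c).* Let $Y$ be a uniformly random orthonormal basis of $\ker S\cap V^\perp$. Put $\Gamma=\hat Y^\top\hat Y\succeq I$. For a unit vector $h\in\mathbb R^k$, put $D(h)=1/(h^\top\Gamma^{-1}h)\ge1$.

**Coordinates.** Fix $h$, let $y=Yh$, and condition on $Y|_{h^\perp}$. Define

$$
\mathcal L=V^\perp\ominus Y(h^\perp),\qquad W=\Pi_{\mathcal L}(E+BV),\qquad r=\dim W=O(q+k).
$$

If $r=0$ then $\Pi_Ey=0$, so assume $r\ge1$. Almost surely $y=Q_\zeta f$ for a unique unit vector $f\in\mathcal L\ominus W$ and a unique $\zeta\in W$ with $\theta=\|\zeta\|<\pi/2$, where

$$
Q_\zeta=\exp(\zeta f^\top-f\zeta^\top).
$$

The vector $f$ is orthogonal to $V$, $E$ and $BV$. In particular, $\|\Pi_Ey\|\le\|\Pi_E\zeta\|$. Write $S=Q_\zeta\tilde SQ_\zeta^\top$, so that $\tilde Sf=0$.

Under the unweighted law, $(y,S)$ is invariant under rotations of $\mathcal L$. Thus $\zeta$ is independent of $(f,\tilde S)$, with density proportional to

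$$
J(\zeta)=(\sin\theta/\theta)^{r-1}\cos^m\theta,\qquad m=\dim\mathcal L-r-1\in[n/2,n].
$$

Condition on $(f,\tilde S)$ as well, so that $B=B_\zeta$ depends only on $\zeta$. Let $p_0$ be the probability density proportional to $J(\zeta)\prod_{j\le t}|\det(B_\zeta-w_j)|^2$.

The determinant of $\Gamma$ is $D(h)$ times the determinant of its compression to $h^\perp$, which is fixed. By Fact 4.5(2), $\operatorname{pdet}B_\zeta$ is therefore a fixed multiple of $D(h)$. Since $D(h)\ge1$, the posterior density of $\zeta$ is at most $p_0\,D(h)^{a/2}$.

**An exponential moment.** We claim that

$$
\int\exp\big(n\|\Pi_Ey\|^2/32\big)\,p_0(\zeta)\,d\zeta\le e^\beta,\tag{5}
$$

with $\beta=C(q+k)\log N$ in general. We also claim it with $\beta=1$ under the hypotheses of (c), provided $\|B-S\|,\|\tilde S\|\le16$. These two norm bounds are determined by the conditioning, and they follow from $\|B\|\le16$.

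For the first claim, fix the direction of $\zeta$. The density of $\theta$ is proportional to $\sin^{r-1}\theta\cos^m\theta\,T(\theta)$. Here $T\ge0$ is a trigonometric polynomial of degree $O(q)$, because only two rows and columns of $B_\zeta$ vary. We have $e^{n\theta^2/32}\cos^m\theta\le1$ on $[0,\pi/2]$. On $[1/N,2/N]$ we have $\sin^{r-1}\theta\cos^m\theta\ge N^{-C(q+k)}$. Fact 4.2(3) now gives (5).

For the second claim, let $O=I-2ff^\top$. This reflection commutes with $B-S$ and $\tilde S$, and $OQ_\zeta O=Q_{-\zeta}$. Hence $B_{-\zeta}=OB_\zeta O$, and $p_0$ is even.

Also $\|B_\zeta\|\le32$, so $\|(B_\zeta-w_j)^{-1}\|\le1$ for every $\zeta$. Along a unit-speed line in $W$, the rotations $Q_\zeta$ act in a fixed space of dimension at most three. The first two derivatives of $B_\zeta$ along the line thus have rank at most $6$ and bounded norm. It follows that each $\log|\det(B_\zeta-w_j)|$ has Hessian bounded by $C$.

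The series of $-\log\cos\theta-\theta^2/2$ and $-\log(\sin\theta/\theta)$ in $\theta^2$ have nonnegative coefficients. Hence $-\log p_0$ has Hessian at least $(m-Cq)I\succeq(n/4)I$. Fact 4.3 and Cauchy–Schwarz give (5) with $\beta=1$.

**All kernel vectors.** By (5) and Markov's inequality, except with probability $N^{-6k}$,

$$
\frac n{32}\|\Pi_EYh\|^2\le\frac a2\log D(h)+\beta+6k\log N.\tag{6}
$$

Take a union bound over an $N^{-2}$-net of the unit sphere of $\mathbb R^k$. It has at most $N^{3k}$ points, so the failure probability is at most $N^{-3k}\le n^{-3}$.

Every kernel vector is a multiple of some $u=\hat Yh_*$ with $\|h_*\|=1$. For such $u$ we have $\|u\|^2=1+\|\Pi_Vu\|^2$ and $\Pi_Eu=\Pi_EYh_*$. If $\|u\|>N$, then $\|\Pi_Eu\|^2\le1\le\eta\|\Pi_Vu\|^2$. Otherwise, the nearest net point $h$ satisfies

$$
D(h)^{-1/2}=\|\Gamma^{-1/2}h\|\ge\|u\|^{-1}-N^{-2}\ge(1-1/N)/\|u\|.
$$

Hence $\log D(h)\le\|\Pi_Vu\|^2+4/N$, and (6) gives

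$$
\|\Pi_Eu\|^2\le C\eta\|\Pi_Vu\|^2+C(\beta/n+\log N/N).
$$

Both (b) and (c) follow from (4). ∎

### 5.3 Progress per Query

Let $U$ be an orthonormal basis of $\ker B$, and put $\Phi_t=U^\top\Pi_{V_t}U$. The increment $\Phi_{t+1}-\Phi_t$ is positive semidefinite of rank at most $2$.

**Lemma 5.6 (One step).** Outside an event of probability $O(1/n)$, the event (3) implies that, for every $t<q$,

$$
\Phi_{t+1}-\Phi_t\preceq C(1+R)^4(\Phi_t+\xi I).\tag{7}
$$

If $R\le1/100$, it also implies

$$
\Phi_{t+1}-\Phi_t\preceq C_2\eta(\Phi_{t+1}+\xi I),\tag{8}
$$

where $C_2$ does not depend on $\eta_0$.

*Proof.* We use Lemma 5.5 a bounded number of times for each $t$, and $q\le n$. Let $S$ be the Schur complement at $V_t$, and write

$$
X=V_{t+1}\ominus V_t,\quad F=F_t,\quad G=F+SF,\quad w=w_{t+1},\quad\psi(\mu)=|1-\mu/w|^2.
$$

Since $B-S$ has range $BV_t$, the vector $(S-w)\Pi_{V_t^\perp}x_{t+1}$ lies in the complexification of $F$. Multiplying by $S-\bar w$ and taking real and imaginary parts gives

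$$
\psi(S)X\subseteq G.\tag{9}
$$

Let $u\in\ker B$. Then $Su=0$, so $\langle u,x\rangle=\langle u,\psi(S)x\rangle$ for $x\in X$. By (9), $\|\Pi_Xu\|\le(1+32R)^2\|\Pi_Gu\|$. Apply Lemma 5.5(b) to $F$ at $V_t$, and to $G\ominus F$ at $V_t+F$. This proves (7).

Now assume $R\le1/100$, so that every $|w_j|\ge50$. Apply Lemma 5.5(a) to the same two subspaces. For $g=f+f'$ with $f\in F$ and $f'\in G\ominus F$, Fact 4.5(1) yields

$$
\sqrt{g^\top Sg}\ge\sqrt c\,\|f'\|,\qquad \sqrt{g^\top Sg}\ge\sqrt c\,\|f\|-4\|f'\|.
$$

Thus $\|g\|\le C\|Sg\|$ on $G$. Take $g=\psi(S)x$ with $x\in X$. Since $|w|\ge50$, we have $\|g-x\|\le\|Sx\|$ and $\|Sg\|\le2\|Sx\|$. Hence $\|x\|\le C\|Sx\|$, and so $x^\top Sx\ge\|Sx\|^2/16\ge c\|x\|^2$.

The space $E=\Pi_{V_{t+1}^\perp}SX$ has dimension at most $2$ and is known at the stage $V_{t+1}$. For $x=\Pi_Xu$, the identity $Su=0$ gives

$$
c\|x\|^2\le x^\top Sx=-\langle Sx,\Pi_{V_{t+1}^\perp}u\rangle\le16\|x\|\,\|\Pi_Eu\|.
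$$

Lemma 5.5(c) now proves (8). ∎

*Proof of Theorem 5.1.* Fix $\eta_0\le1/(2C_2)$. Apply Lemma 5.5(b) to $\Pi_{V_q^\perp}\mathcal O$. With positive probability, its conclusion, (3) and Lemma 5.6 hold together. Then $\Phi_q\succeq cI$, while $\Phi_0=0$, so

$$
\log\det(\Phi_q+\xi I)-\log\det(\xi I)\ge k\log(c/\xi)=\Omega(k\log N).
$$

If $\eta<\eta_0$, each step adds $O(\eta)$ to this quantity, by (8) and the rank bound. Thus $q=\Omega(k\log N/\eta)$. The same bound holds for $q_0\ge q-k/\eta$. Here $\eta=\Theta(\log(1+\sqrt{\kappa\varepsilon}))$, as required.

If $\eta=\eta_0$, then $q=q_0$, $\kappa\varepsilon=\Omega(1)$ and $R=O(\kappa\varepsilon)$. By (7), each step adds $O(\log(1+\sqrt{\kappa\varepsilon}))$. Finally, $k=\operatorname{rank}\Phi_q\le2q$, which holds also when $\kappa=\infty$. ∎

## 6 Lower Bound against Arbitrary Shifts

**Theorem 6.1.** Let $n$ be sufficiently large, $k\le\log^2n$ and $n^{-2}\le\varepsilon\le1/2$. There is a distribution on which success probability $2/3$ requires $\Omega(\log n\log(1/\varepsilon))$ queries, even for $\kappa=\infty$.

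Let $\sigma(z)=\sqrt{1-1/z}$, with nonnegative real part and $\sigma(\infty)=1$. For $\lambda>1$, define the Green function

$$
\gamma_\lambda(z)=\log\left|\frac{\sigma(\lambda)+\sigma(z)}{\sigma(\lambda)-\sigma(z)}\right|\ge0.
$$

It vanishes on $[0,1]$. Poles below are counted with multiplicity, including poles at infinity.

**Lemma 6.2 (Growth of rational functions).** For $\lambda>1$ and $d\ge1$, there is a set $\mathcal N_\lambda\subset[0,1]$ of $d^2+1$ nodes with the following property. If the poles of a rational function $r$ are among $z_1,\dots,z_{d'}\notin\mathcal N_\lambda\cup\{\lambda\}$, with $d'\le d$, then

$$
|r(\lambda)|\le4\exp\Big(\sum_j\gamma_\lambda(z_j)\Big)\max_{\mathcal N_\lambda}|r|.
$$

*Proof.* Pad the list with points of $[0,1]\setminus\mathcal N_\lambda$ so that $d'=d$. Use the Möbius coordinate

$$
y=\frac{\sigma(\lambda)^2+\sigma(z)^2}{\sigma(\lambda)^2-\sigma(z)^2}.
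$$

It sends $[0,1]$ to $[-1,1]$ and $\lambda$ to infinity, and $|T_d(y)|\le e^{d\gamma_\lambda(z)}$. Take the nodes $y=\cos(l\pi/d^2)$, $0\le l\le d^2$.

If $r(\lambda)\ne0$, write $r=r(\lambda)\prod_j(y-a_j)/(y-y_j)$, where $y_j$ is the image of $z_j$. For $t=\cos(l\pi/d)$, all $d$ roots of $T_d(y)=t$ are nodes. The product of $r$ over these roots, with multiplicity, is

$$
r(\lambda)^d\prod_{j}\frac{t-T_d(a_j)}{t-T_d(y_j)}.
$$

By Fact 4.2(2), some such $t$ makes the numerator at least $2^{1-d}$ in modulus. The denominator is at most $2^d\exp(d\sum_j\gamma_\lambda(z_j))$. Take $d$-th roots. ∎

*Proof of Theorem 6.1.* Let $q=\lfloor c\log n\log(1/\varepsilon)\rfloor$, with $c$ small. Consider a deterministic algorithm making $q$ queries.

**The distribution.** Take $\lceil\log^2n\rceil$ candidates $\lambda$ for which $\sigma(\lambda)^2$ runs through a geometric progression from $\frac54\varepsilon$ to $\frac54\sqrt\varepsilon$. Let $x_1,\dots,x_D$ be the union of their node sets for $d=4q+1$, and let $m=\lfloor(n-k)/D\rfloor$. The numbers $q,k,D$ are polylogarithmic in $n$.

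Choose a candidate $\lambda$ uniformly. Let $\Lambda$ be diagonal, with $\lambda$ repeated $k$ times and each node repeated $m$ times. The input is $O^\top\Lambda O$, with $O$ Haar distributed, padded with zeros to size $n$.

Define $\tau$ by $\sigma(\tau)^2=\frac45\sigma(\lambda)^2$. Then $1+\varepsilon<\tau<\lambda$ and $\gamma_\lambda(\tau)<3$. A successful run yields a vector $p$ satisfying (2). Deleting its padded coordinates preserves (2), so we ignore the padding.

**Lifting.** Treat a product as the shift $z_t=\infty$. Let $\mathcal R_t$ be the space of real rational functions with poles among $z_1,\bar z_1,\dots,z_t,\bar z_t$. Let $\mathcal R_t'$ be the space in which each pole is listed twice.

Expose $O$ lazily by maintaining orthonormal systems $(e_i)$ and $(e_i')$ with $Oe_i=e_i'$. Given these relations, $O$ is uniform among the matrices satisfying them. If a query has a component outside $\operatorname{span}(e_i)$, match its direction with the normalized residual of a fresh Gaussian vector $g_j$ against $(e_i')$. Then perform the query on $\Lambda$. Match each new direction in the real and imaginary parts of the result with the normalized residual of an auxiliary Gaussian vector against $(e_i)$. At the end, expose $Op$ in the same way.

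Let $G=[g_1,\dots,g_{q+1}]$. By induction, after $t$ queries every $e_i'$ has the form $\sum_jr_j(\Lambda)g_j$ with $r_j\in\mathcal R_t$. The answers are functions of the auxiliary vectors and of inner products between vectors of this form. They are therefore determined, by a rule not involving $\lambda$, from

$$
G^\top r(\Lambda)G=r(\lambda)S_0+\sum_{i=1}^Dr(x_i)S_i,\qquad r\in\mathcal R_t'.\tag{10}
$$

Here $S_0,S_1,\dots,S_D$ are the independent Gram matrices of the blocks of rows of $G$. If the rule selects a node as a shift, the run fails. In that case, or on data for which the rule is undefined, let it select $\infty$ from then on.

**The eigenvalue stays hidden.** Put $\Gamma_t=4\sum_{j\le t}\gamma_\lambda(z_j)$. We show that

$$
\Pr\big[\Gamma_q>\tfrac15\log n\big]\le0.1+o(1).\tag{11}
$$

The matrices $S_1,\dots,S_D$ have the law of the diagonal blocks of one Wishart matrix of size $D(q+1)$. By Fact 4.4, at a cost $o(1)$ in total variation, we may replace them by $mI+\sqrt m\,Z_i$ with independent GOE matrices $Z_i$.

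First consider the *null experiment*, in which the term $r(\lambda)S_0$ is deleted from (10). Its shifts are independent of $\lambda$. We have

$$
\gamma_\lambda(z)\le\log\coth\Big(\tfrac12\big|\log\sigma(\lambda)-\log|\sigma(z)|\big|\Big).
$$

As a function of $\log\sigma(\lambda)$, the right side is unimodal and has bounded integral. Comparing a sum with this integral gives

$$
\mathbb E_\lambda\min\{\gamma_\lambda(z),\log n\}\le\frac2{\log n}+\frac C{\log(1/\varepsilon)}=O\Big(\frac1{\log(1/\varepsilon)}\Big).
$$

For small $c$, Markov's inequality bounds the probability in (11) by $0.1$ in the null experiment.

Now fix $\lambda$, the auxiliary vectors and $S_0$. With probability $1-o(1)$ we have $\|S_0\|_F\le n^{0.01}$. As the spaces $\mathcal R_t'$ grow, extend a basis $r_1,r_2,\dots$ that is orthonormal for the inner product $\sum_ir(x_i)r'(x_i)$. This form is definite because $D>4q$.

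Center and rescale the observation (10) for $r_l$. Given the past, it is GOE in the null experiment. In the true experiment it is GOE shifted by $r_l(\lambda)S_0/\sqrt m$.

Stop as soon as a shift is chosen that makes $\Gamma_t>\frac15\log n$, before it is answered. By Lemma 6.2, the functions observed so far satisfy $\sum_lr_l(\lambda)^2\le16n^{2/5}$. By the chain rule, the stopped experiments have relative entropy at most $4n^{2/5}\|S_0\|_F^2/m=o(1)$. Pinsker's inequality proves (11).

**Failure.** Suppose $\Gamma_q\le\frac15\log n$. By Fact 4.1, with probability $1-o(1)$ we also have $\|S_0\|\le n^{0.01}$ and $S_i\succeq cmI$ for all $i\ge1$. Write $Op=\sum_jr_j(\Lambda)g_j$, and put

$$
\rho(x)=\frac{\sum_jr_j(x)^2}{\tau-x}.
$$

Success, (2) and Lemma 6.2 would give

$$
cm\max_i\rho(x_i)<\|S_0\|\,|\rho(\lambda)|\le4e^3n^{0.21}\max_i\rho(x_i).
$$

This is impossible for large $n$. The success probability is thus at most $0.1+o(1)$. Averaging extends the bound to randomized algorithms. ∎

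*Proof of Theorem 1.2.* If $k>\log^2n$, then $\log N\log(1/\varepsilon)=O(k)$, and Theorem 5.1 suffices. Otherwise use whichever of Theorems 5.1 and 6.1 gives the larger bound. ∎

## 7 Upper Bounds for Spectral LRA

We may assume $N\ge200$, since otherwise we can read $A$ with $O(k)$ products. In this section $\xi=K^{-C_0}$. We write $\operatorname{poly}$ for a factor $(C_0K)^{O(1)}$ whose exponent does not depend on $C_0$. We choose the constant $C_0$ so large that each such factor below is at most $\xi^{-1/20}$.

First compute $AG$, where $G$ is $n\times(k+1)$ Gaussian. If $\sigma_{k+1}(AG)=0$, then almost surely $\operatorname{range}(AG)=\operatorname{range}(A)$, and we are done. Otherwise Fact 4.1 shows that $\sigma_{k+1}(AG)$ is within a factor $n^{O(1)}$ of $\lambda_{k+1}$, with probability at least $0.999$.

Put $\tau=(1+\varepsilon/2)\lambda_{k+1}$. Let $U$ contain the eigenvectors with eigenvalues above $\tau$, and let $\Lambda$ be the diagonal matrix of those eigenvalues. A subspace $\mathcal S$ *captures* an orthonormal matrix $U'$ if $\|(I-\Pi_{\mathcal S})U'\|\le\xi^{1/4}$.

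### 7.1 From Subspaces to LRA

**Lemma 7.1 (Rayleigh–Ritz).** Given $\mathcal S$ with $\|(I-\Pi_{\mathcal S})U\|\le2\xi^{1/4}$, we can find $P$ satisfying (1) with $O(k+\dim\mathcal S)$ products.

*Proof.* The space $\mathcal S$ contains the columns of some $U+E$ with $U^\top E=0$ and $\|E\|\le\nu:=4\xi^{1/4}$. Let $\Pi$ project onto $A\mathcal S$, enlarged to dimension $k$ if necessary. Then $\|(I-\Pi)U\Lambda\|\le\|AE\|\le\tau\nu$, and so $\|A(I-\Pi)\|\le2\tau$.

Let $P$ project onto the top $k$ eigenvectors of $\Pi A^2\Pi$ in the range of $\Pi$, and put $\Pi'=\Pi-P$. Then $\Pi'A^2P=0$, and $\|A\Pi'\|\le\lambda_{k+1}$ by interlacing. The matrix $Z=\Pi'U\Lambda$ satisfies

$$
Z\Lambda^2=\Pi'A^2\Pi'Z+\Pi'A\cdot A(I-\Pi)\cdot(I-\Pi)U\Lambda.
$$

Hence $(\tau^2-\lambda_{k+1}^2)\|Z\|\le2\lambda_{k+1}\tau^2\nu$, which gives $\|Z\|\le3\tau\nu/\varepsilon$. Therefore

$$
\|(I-P)A\|\le\tau(1+\nu+3\nu/\varepsilon)\le(1+\varepsilon)\lambda_{k+1}.\qquad∎
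$$

The next lemma is the standard block Krylov argument [MM15].

**Lemma 7.2 (Chebyshev acceleration).** Let $0<\nu\le1$. Suppose $0\le p(\lambda_i)\le p_*$ for $i>k$, with $p_*>0$. Let $U'$ consist of eigenvectors with $p(\lambda_i)\ge(1+\nu)p_*$. With probability at least $0.999$, the block Krylov space of $p(A)$, with $2k$ Gaussian starting vectors and depth $d=O(\log K/\sqrt\nu)$, captures $U'$.

*Proof.* By Fact 4.1, the starting vectors span the columns of some $U'+E$, where $E$ is orthogonal to $u_1,\dots,u_k$ and $\|E\|\le\operatorname{poly}$. Apply $T_d(p(A)/p_*)$, rescale the columns, and use Fact 4.2(1). ∎

With $p(x)=x$, these lemmas prove Theorem 1.4 for $\kappa<2^{21}$. From now on assume $\kappa\ge2^{21}$, and set

$$
m=10^4k,\qquad\delta_0=\max\{\varepsilon/100,\,2^{18}/\kappa\}\le1/8.
$$

### 7.2 Finding a Threshold

For $\theta>0$, let $M=A(A+\theta I)^{-1}$, with eigenvalues $\mu_i\in[0,1)$. A product with $M$ costs one solve at $-\theta$.

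A solve with $M$ at $w=c+ir$ costs one solve with $A$ at $z=\theta w/(1-w)$. Since $|\operatorname{Im}z|/|z|=r/|w(1-w)|$, it is admissible whenever $c\in[0,1]$ and $2/\kappa\le r\le1$, with $r>0$. In this subsection and the next, $c$ denotes such a center. Taking imaginary parts, one query applies

$$
p_{c,r}(M),\qquad\text{where }p_{c,r}(x)=\frac{r^2}{r^2+(x-c)^2}.
$$

**Lemma 7.3 (Threshold).** With $O(\log(n/\xi)\log(1/\varepsilon))$ queries and probability at least $0.99$, we can find $\theta$, $\delta\in(2\delta_0/3,\delta_0]$, $\beta\le3/4$ and a vector $y$ such that:

1. $\mu_{k+1}\ge\beta-\delta\ge1/2$.
2. The space $\mathcal T=\operatorname{span}\{u_i:\mu_i\ge\beta\}$ has dimension at most $m$.
3. $\|y\|\le32\sqrt n$, $\operatorname{dist}(y,\mathcal T)\le32\xi$, and $|\langle y,u_i\rangle|\ge\omega:=10^{-4}/n$ whenever $\mu_i\ge\beta+\delta$.

*Proof.* Draw one Gaussian vector $g$, with coordinates $g_i$ in the eigenbasis. With probability at least $0.995$,

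$$
\sum_{i\le k}g_i^2\le1000k,\quad \sum_{i\le m}g_i^2>4000k\ \ (\text{if }m\le n),\quad\|g\|^2\le1000n,\quad\min_i|g_i|\ge\frac{10^{-3}}n.
$$

A *step on $[s,t]$* is a function $H$ with values in $[0,1]$ that is at most $\xi/n$ at eigenvalues $\le s$, and at least $1-\xi/n$ at eigenvalues $\ge t$. Apply such a step to $A$ or $M$. If $g^\top Hg>2000k$, then more than $k$ eigenvalues exceed $s$. Otherwise at most $m$ eigenvalues are $\ge t$.

We maintain an interval $[\alpha,\beta]$ with more than $k$ eigenvalues $\ge\alpha$ and at most $m$ eigenvalues $\ge\beta$. Testing a step on its middle third shrinks it by a factor $2/3$. To build steps, use the polynomial $h_j(p)=\Pr[\operatorname{Bin}(2j+1,p)>j]$. It satisfies $h_j(1-p)=1-h_j(p)$, and $h_j(p)\le(4p(1-p))^j$ for $0\le p\le1/2$.

**Coarse search.** Work with $A$ on a logarithmic scale. The initial estimate of $\lambda_{k+1}$ gives an interval with $W=\log(\beta/\alpha)=O(\log n)$. While $W>1$, use $H(x)=h_j(x/(x+\sqrt{\alpha\beta}))$. Its error outside the middle third is at most $\cosh(W/12)^{-2j}$, so $j=O(\log(n/\xi)/W)$ suffices. These costs form a geometric series with sum $O(\log(n/\xi))$.

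Now set $\theta=\alpha$ and pass to $M$, with the interval $[1/2,3/4]$.

**Fine search.** Put $\Delta=\beta-\alpha$. We also store $y=H(M)g$ for a step $H$ on $[\beta,\beta+\Delta]$. Initially $H=0$ is such a step.

Suppose $\alpha\le s\le\beta$ and $s+\Delta/3\le t\le\beta+\Delta$. Let $c=\beta+\Delta$ and $r=c-(s+t)/2\in[\Delta/6,2\Delta]$. The function $p_{c,r}$ is below $1/2$ by a constant on $(-\infty,s]$, and above $1/2$ by a constant on $[t,c]$. Thus

$$
H'=H+(1-H)\,h_j(p_{c,r})
$$

is a step on $[s,t]$. We take $j=O(\log(n/\xi))$ large enough that the errors accumulated over all rounds stay below $\xi/n$. The vector $H'(M)g$ is computed from $g$ and $y$ with $O(j)$ queries.

Each round uses this construction twice, once for the test and once for the new stored step. Stop when $\Delta\le\delta_0$, which takes $O(\log(1/\varepsilon))$ rounds, and put $\delta=\Delta$. All shifts are admissible, and the stored vector satisfies item 3. ∎

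### 7.3 Eigenvectors above the Threshold

Set

$$
\rho=\min\{\sqrt{\kappa\delta/2},K\}\ge256,\quad\delta_1=\frac\delta\rho,\quad\delta_2=\frac\delta{\rho^2},\quad j=\Big\lceil\frac{\log(1/\xi)}{\log\rho}\Big\rceil,\quad b=\max\Big\{1,\Big\lfloor\frac k{K^2}\Big\rfloor\Big\}.
$$

Then $\delta_2\ge2/\kappa$ and $n/b\le\operatorname{poly}$. Moreover,

$$
p_{c,r}(x)^j\le\xi\ \text{ if }|x-c|\ge\rho r,\qquad p_{c,r}(x)^j\ge\tfrac12\xi^{1/8}\ \text{ if }|x-c|\le r.\tag{12}
$$

**Lemma 7.4 (Volume bound).** Let $X_1,\dots,X_t$ be $n\times b$ matrices with $\|X_i\|\le\operatorname{poly}$ and $\|(I-\Pi_{\mathcal T})X_i\|\le\xi\operatorname{poly}$. Suppose each $X_i$ has $b$ singular values at least $\xi^{1/2}$ after the columns of the earlier matrices are projected out. Then $tb\le4m$.

*Proof.* The product of the singular values of $[X_1,\dots,X_t]$ is at least $\xi^{tb/2}$. In particular $t\le n/b\le\operatorname{poly}$. All these singular values are therefore at most $\xi^{-1/4}$, and all but $m$ are at most $\xi^{3/4}$. Hence $\xi^{tb/2}\le\xi^{3tb/4-m}$. ∎

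**Lemma 7.5 (Locating eigenvalues).** With $O(kj)$ queries we can find a set $\mathcal C\subset[\beta+\delta,1]$ of at most $6m/b$ centers such that every eigenvalue $\mu_i\ge\beta+\delta$ is within $\delta_1$ of a center.

*Proof.* If $k>K^2$, take a grid of spacing $\delta_1$. It has at most $K^2\le k/b$ points.

Otherwise $b=1$ and $n\le\operatorname{poly}$. Define

$$
f_c(x)=\frac{x-c}{\delta_2^2+(x-c)^2}\sum_{l=0}^{j-1}p_{c,\delta_2}(x)^l.
$$

Then $|f_c|\le\operatorname{poly}$ and $(x-c)f_c(x)=1-p_{c,\delta_2}(x)^j$. The vectors $y_c=f_c(M)y$ and $My_c$ cost $O(j)$ queries.

Start with $\mathcal C=\emptyset$, and let $\mathcal Y=\operatorname{span}\{y_c:c\in\mathcal C\}$. While possible, add a point $c\in[\beta+\delta,1]$ at distance more than $\delta_1$ from $\mathcal C$ that satisfies

$$
\min_{x\in\mathcal Y}\|y-(M-c)x\|\ge\omega.\tag{13}
$$

Checking (13) needs no queries. Every eigenvalue $c=\mu_i\ge\beta+\delta$ satisfies it, as the inner product with $u_i$ shows. So at termination all these eigenvalues are covered.

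At most $2m$ centers lie within $\delta_1$ of an eigenvalue. For any other center, (12) gives $\|(M-c)y_c-y\|\le\xi\|y\|$. Since $\|M-c\|\le1$, at the time $c$ is added we have

$$
\operatorname{dist}(y_c,\mathcal Y)\ge\omega-\xi\|y\|\ge\xi^{1/2}.
$$

Also $\|y_c\|\le\operatorname{poly}$ and $\operatorname{dist}(y_c,\mathcal T)\le\xi\operatorname{poly}$. By Lemma 7.4, there are at most $4m$ such centers. ∎

**Lemma 7.6 (Extracting eigenvectors).** With $O(kj)$ further queries and probability at least $0.99$, we can find a space of dimension $O(k)$ that captures the eigenvectors with $\mu_i\ge\beta+\delta$.

*Proof.* Start with $\mathcal S=0$, and process the centers in turn. At a center $c$, draw an $n\times2b$ matrix $G$ with independent $\mathcal N(0,1/n)$ entries. Put

$$
X=p_{c,\delta_1}(M)^jG,\qquad Z=(I-\Pi_{\mathcal S})\,p_{c,\delta_1}(M)^j.
$$

Compute $ZG=(I-\Pi_{\mathcal S})X$, and then add the columns of $X$ to $\mathcal S$. If $\sigma_b(ZG)\ge\xi^{1/2}$, repeat with the same center. Otherwise move on.

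Let $G_1$ be the $b\times2b$ matrix of coordinates of $G$ along the top $b$ right singular vectors of $Z$. Since $10m/b\le\operatorname{poly}$, Fact 4.1 shows that, with probability at least $0.99$, the first $10m/b+1$ draws all satisfy $\|G\|,\|G_1^+\|\le\operatorname{poly}$.

By (12), $\|(I-\Pi_{\mathcal T})X\|\le\xi\|G\|$. For each draw that causes a repetition, restrict $X$ to the top $b$ right singular vectors of $ZG$. Lemma 7.4 bounds the number of these draws by $4m/b$. There are thus at most $10m/b$ draws in all, costing $O(kj)$ queries.

When we leave a center, $\sigma_b(Z)\le\|G_1^+\|\,\sigma_b(ZG)\le\xi^{1/2}\operatorname{poly}$. The range-finder inequality [HMT11, Theorem 9.1] gives

$$
\|(I-\Pi_{\operatorname{range}(ZG)})Z\|\le\sigma_{b+1}(Z)\,(1+\|G\|\|G_1^+\|).
$$

So the updated space satisfies $\|(I-\Pi_{\mathcal S})p_{c,\delta_1}(M)^j\|\le\xi^{1/2}\operatorname{poly}$. By (12), the matrix of eigenvectors with $|\mu_i-c|\le\delta_1$ is then approximated to within $\xi^{3/8}\operatorname{poly}$. Summing over the at most $\operatorname{poly}$ centers gives an error at most $\xi^{1/4}$. ∎

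*Proof of Theorem 1.4.* Run the procedures of Lemmas 7.3, 7.5 and 7.6. It remains to capture the columns of $U$ with $\mu_i<\beta+\delta$. For these, $\beta-\delta\le\mu_{k+1}<\mu_i\le7/8$, and

$$
\mu_i-\mu_{k+1}=\Big(\frac{\lambda_i}{\lambda_{k+1}}-1\Big)\mu_{k+1}(1-\mu_i)\ge\frac\varepsilon{32}.
$$

There are no such columns if $\delta<\varepsilon/64$. Otherwise $\delta=\Theta(1/\kappa)$. The function $p_{\beta+2\delta,\delta}$ increases up to $\beta+2\delta$, and its logarithmic derivative is at least $1/(2\delta)$ on $[\beta-\delta,\beta+\delta]$. Lemma 7.2 therefore applies to $p_{\beta+2\delta,\delta}(M)$ with $\nu=\varepsilon/(64\delta)$. It captures the remaining columns with $O(k\log K/\sqrt{\kappa\varepsilon})$ queries, which is within the budget because $\log(1+x)\le x$.

Apply Lemma 7.1 to the sum of the two spaces. The total failure probability is below $0.1$, and we abort any run that exceeds the budget.

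The other costs are also within the budget. Since $\kappa\delta/2\ge\max\{2^{16},\kappa\varepsilon/300\}$,

$$
kj=O\Big(k+\frac{k\log K}{\log(1+\sqrt{\kappa\varepsilon})}\Big).
$$

The threshold search costs $O((\log K+\log k)\log(1/\varepsilon))$. This is $O(k+\log K\log(1/\varepsilon))$, because $\log k\log(1/\varepsilon)\le\log^2k+\log^2(1/\varepsilon)$. ∎
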